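\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Kbar}{\overline{K}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\renewcommand{\arraystretch}{1.3}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title[On $9$-congruences and the Weil pairing]
{On $9$-congruent elliptic curves and the Weil pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fisher's equations for the modular curves
that classify the elliptic curves $9$-congruent to a given one. Two
standard formulae for the Weil pairing let us write down the
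embeddings in $\PP^3$ directly. One argument covers both direct and
reverse congruences, and every calculation can be done by hand.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ and $E'$ be elliptic curves. An isomorphism
$\phi : E[n] \to E'[n]$ is {\em direct}, or has sign $+$, if it
preserves the Weil pairing. It is {\em reverse}, or has sign $-$, if
it inverts the pairing. We call $\phi$ an {\em $n$-congruence} if it
commutes with the action of Galois. For fixed $E$ and $n \ge 3$, the
pairs $(E',\phi)$ with $\phi$ an $n$-congruence of sign $\pm$ have a
fine moduli space $Y_E^\pm(n)$. Its smooth compactification
$X_E^\pm(n)$ is a twist of $X(n)$.

For $n=3$ the universal families were found by Rubin and Silverberg
\cite{RS} in the direct case, and are given for both signs in
\cite{Hess}. Equations for $X_E^\pm(9)$ are due to Fisher, who has
proved them twice. The first proof \cite{Fn} uses the invariant theory
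of $\SL_2(\Z/9\Z)$ and excludes $j(E) = 0,1728$. The second \cite{F9}
applies to all $E$. It starts from Klein's model of $X(9)$, the
universal curve in $\PP^8$, and the matrices for the action of
$\SL_2(\Z/9\Z)$. When $E$ has a rational $3$-torsion point, it finds
$X_E^+(9)$ by Kummer theory and then $X_E^-(9)$ by twisting with the
contragredient representation. A corestriction argument removes the
hypothesis on $E$.

Our proof needs no model of $X(9)$, no twisting and no Galois
cohomology. Each point $P$ of order $9$ determines a cube root $u(P)$
of $2y(3P)$, and for a $9$-congruence $\phi$ of sign $\pm$ the ratio
\[ u(P)^{\pm 1}/u(\phi P) \]
depends only on $x(3P)$. Its four values define a point of $\PP^3$.
An identity between $3$-torsion points shows that their cubes satisfy
two linear relations, which are independent of $(E',\phi)$. So we have
a map from $X_E^\pm(9)$ to an intersection of two cubics. It is an
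isomorphism because both curves have genus $10$.

Several ingredients have precedents. It is well known that $X(9)$ is
obtained from $X(3)$ by extracting cube roots; see
\cite[Section 2]{Elkies}. Writing a twist of such a cover as a single
equation in an \'etale algebra is the method of Chen \cite{Chen} for
$n=8$ and of \cite[Theorem 4.3]{F9}. In those papers the equation is
first found up to a constant, and the main work is to identify the
constant. Here we construct the cube root itself. The function $u$
comes from the usual calculation of the Kummer map
\cite[Theorem X.1.1]{Sil}. The direct case of Lemma~\ref{lem:span} is
a form of the classical fact that a direct isomorphism on $3$-torsion
is induced by a linear map of the plane; see \cite{ATT}.

Throughout, $K$ is a field of characteristic $0$ with algebraic
closure $\Kbar$. Besides the modular interpretation above, we use only
two facts about modular curves: $X(9)$ is geometrically irreducible of
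genus $10$, and $X(9) \to X(3)$ has degree $27$.

\section{Statement of results}

Fix an elliptic curve $E : y^2 = x^3 + ax + b$ over $K$, and put
$D = 4a^3 + 27b^2$. The first three theorems below are Theorems 1.1,
1.2 and 1.3 of \cite{F9}. The main one is Theorem~\ref{thm:main}.
Define binary forms
\begin{align*}
\Psi &= X^4 + 2aX^2Z^2 + 4bXZ^3 - \tfrac13 a^2 Z^4, \\
A &= aX^4 + 6bX^3Z - 2a^2X^2Z^2 - 2abXZ^3 - (\tfrac13 a^3 + 3b^2)Z^4, \\
B &= bX^6 - \tfrac43 a^2X^5Z - 5abX^4Z^2 - 10b^2X^3Z^3
     + \tfrac53 a^2bX^2Z^4 \\
  &\qquad - (\tfrac49 a^4 + 2ab^2)XZ^5 - (\tfrac13 a^3b + 2b^3)Z^6.
\end{align*}

\begin{Theorem}
\label{thm:three}
There are co-ordinates $(r:s)$ on $X_E^\pm(3) \cong \PP^1$ in which
the universal families are
\begin{align*}
E^+_{r,s} &: \; y^2 = x^3 + A(3r,s)\,x + B(3r,s), \\
E^-_{r,s} &: \; y^2 = x^3 - D^{-1}\Psi(3r,s)\,x - 2D^{-2}B(3r,s).
\end{align*}
\end{Theorem}

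To recover the Weierstrass equations printed in \cite{F9}, put
$a = -27c_4$, $b = -54c_6$, and rescale $(3r,s)$ to $(r,s/3)$ in the
direct case and to $(54r,18s)$ in the reverse case.

\begin{Theorem}[Fisher]
\label{thm:main}
The curve $X_E^\pm(9)$ is isomorphic over $K$ to
$\{F_1^\pm = F_2^\pm = 0\} \subset \PP^3$, where
\begin{align*}
F_1^+ &= x^2t + 6xyz + 6bxt^2 + 6y^3 - 9ay^2t + 6a^2yt^2 - 3bz^3 \\
  &\qquad + 3a^2z^2t + 9abzt^2 - (a^3 - 12b^2)t^3, \\
F_2^+ &= x^2z + 6xy^2 - 6axyt + 2a^2xt^2 - 9ay^2z - 18byz^2 + 12a^2yzt \\
  &\qquad + a^2z^3 + 9abz^2t - 3a^3zt^2 + a^2bt^3, \\
F_1^- &= 9x^2y + 3x^2z - 6axyt + 6bxt^2 - 6ay^3 + 27by^2t + 3ayz^2 \\
  &\qquad + 18byzt + 3a^2yt^2 + az^3 + 3bz^2t + a^2zt^2 - abt^3, \\
F_2^- &= x^3 + 6axyz + 18bxyt + 3axz^2 + 6bxzt + a^2xt^2 + 9by^3 + 6a^2y^2t \\
  &\qquad - 9byz^2 + 6a^2yzt - 3abyt^2 - 4bz^3 + 2a^2z^2t + 2b^2t^3.
\end{align*}
\end{Theorem}

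\begin{Theorem}[Fisher]
\label{thm:forget}
In this model, let $P + \lambda Q$ be the tangent line at a point $P$
of $Y_E^\pm(9)$, and let $\gamma_i$ be the coefficient of $\lambda^2$
in $F_i^\pm(P + \lambda Q)$. Then the image of $P$ in $X_E^\pm(3)$ is
$(r:s) = (\gamma_2 : 3\gamma_1)$.
\end{Theorem}

We prove Theorem~\ref{thm:main} first in a form without co-ordinates.
Let $f(X) = X^3 + aX + b$, and let $\psi(X) = \Psi(X,1)$ be the monic
$3$-division polynomial of $E$. Then
\begin{equation}
\label{eq:psi}
\psi' = 4f, \qquad 3\psi = 12Xf - (f')^2.
\end{equation}
Let $L = K[X]/(\psi) = K[\theta]$. We write $f$ also for the unit
$f(\theta) \in L$, and put
\[ p = 3\theta^2 + a, \qquad
   q = 6f - \theta p = 3\theta^3 + 5a\theta + 6b. \]
Angle brackets denote linear span, and $\PP(L) \cong \PP^3$ is the
space of lines in $L$.

\begin{Theorem}
\label{thm:cubes}
The curve $X_E^\pm(9)$ is isomorphic over $K$ to $C^\pm$, where
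\[ C^+ = \{ \xi \in \PP(L) : \xi^3 \in \langle 1,\theta \rangle \},
\qquad
   C^- = \{ \xi \in \PP(L) : f\xi^3 \in \langle p,q \rangle \}. \]
\end{Theorem}

This is proved in Sections~\ref{sec:3} and~\ref{sec:9}. In
Section~\ref{sec:coords} we obtain Theorem~\ref{thm:main} by choosing
a basis for $L$. Theorems~\ref{thm:three} and~\ref{thm:forget} play no
part in this, and are deduced afterwards in Section~\ref{sec:forget}.

To treat the two signs together we put
\[ (\rho, w_1, w_2) = \begin{cases}
   (1,\, 2,\, 2\theta) & \text{for the sign } +, \\
   (f,\, -p,\, q) & \text{for the sign } -, \end{cases} \]
and $W^\pm = \langle w_1,w_2 \rangle \subset \Lbar = L \otimes_K \Kbar$.
Thus $C^\pm$ is defined by $\rho\xi^3 \in W^\pm$.

\section{Points of order $3$}
\label{sec:3}

For $T = (x_T,y_T)$ of order $3$, let $m_T$ be the slope of the
tangent at $T$. The function $h_T = y - y_T - m_T(x - x_T)$ has
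divisor $3(T) - 3(0)$, and $h_T \circ [3]$ is a cube in $\Kbar(E)$
\cite[III.8]{Sil}. In the local parameter $\tau = x/y$ at $0$, the
leading term of $h_T \circ [3]$ is $(3\tau)^{-3}$. So there is a
unique function $g_T$ with
\begin{equation}
\label{eq:g}
g_T^3 = h_T \circ [3], \qquad g_T = (3\tau)^{-1} + \cdots.
\end{equation}
We use the same notation on $E'$. The two formulae we need for the
Weil pairing are
\begin{align}
\label{eq:weil1}
g_T(P + S) &= e_3(T,S)\, g_T(P) && \text{for } S \in E[3], \\
\label{eq:weil2}
e_3(S,T) &= -h_S(T)/h_T(S) && \text{for } S \ne T \text{ of order } 3.
\end{align}
These are the first two of the equivalent definitions in
\cite[Section 3]{Enge}. (The pairing in \cite{Sil} is the inverse of
this one, which does not affect the sign of $\phi$.)

We identify $\Lbar$ with the algebra of even functions
$E[3] \setminus \{0\} \to \Kbar$ by setting $\theta(T) = x_T$. Then
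$L$ consists of the Galois equivariant functions, and we have
$f(T) = y_T^2$ and $p(T) = 2m_Ty_T$. For $S$ and $T$ of order $3$ let
\begin{equation}
\label{eq:M}
M(S,T) = \frac{m_S(x_T - x_S) + 3y_S}{y_T}
       = \frac{p(S)\,x_T + q(S)}{2y_Sy_T}.
\end{equation}

\begin{Lemma}
\label{lem:M}
We have $M(S,\pm S) = \pm 3$. If $T \ne \pm S$ then
\[ M(S,T) = e_3(S,T) - e_3(T,S). \]
\end{Lemma}

\begin{proof}
The first claim is clear. For the second put $\zeta = e_3(S,T)$ and
$d = x_T - x_S$. Applying \eqref{eq:weil2} to $(S,T)$ and to $(S,-T)$
gives
\begin{align*}
\zeta^{-1}(y_T - y_S - m_Sd) &= y_T - y_S - m_Td, \\
\zeta\,(-y_T - y_S - m_Sd) &= -y_T - y_S + m_Td.
\end{align*}
Adding, and using $\zeta + \zeta^{-1} = -1$, we get
$m_Sd + 3y_S = (\zeta - \zeta^{-1})y_T$.
\end{proof}

\begin{Lemma}
\label{lem:span}
Let $\phi : E[3] \to E'[3]$ be any isomorphism of sign $\pm$. Then the
functions $T \mapsto y_T/y_{\phi T}$ and
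$T \mapsto x_{\phi T}\,y_T/y_{\phi T}$ form a basis for $W^\pm$.
\end{Lemma}

\begin{proof}
Fix $S$, and let $\mu_S(T) = y_T M(\phi S,\phi T)$. By \eqref{eq:M} on
$E'$, the function $\mu_S$ lies in the span of the two given
functions. By Lemma~\ref{lem:M}, $\mu_S(T)$ equals $y_TM(S,T)$ if
$\phi$ is direct, and $y_TM(T,S)$ if $\phi$ is reverse. So
$\mu_S \in W^\pm$, by \eqref{eq:M} on $E$. If $S_1,S_2$ is a basis for
$E[3]$ then $\mu_{S_1}$ and $\mu_{S_2}$ are linearly independent,
since $\det(M(\phi S_i,\phi S_j)) = 9 + (\zeta - \zeta^{-1})^2 = 6$.
They therefore span both spaces.
\end{proof}

Let $\ell : \Lbar \to \Kbar$ be the coefficient of $\theta^3$ in the
basis $1,\theta,\theta^2,\theta^3$. By Lagrange interpolation and
$\psi' = 4f$,
\begin{equation}
\label{eq:ell}
\ell(\eta) = \sum_{\pm T} \frac{\eta(T)}{4y_T^2},
\end{equation}
where the sum is over the four pairs $\pm T$ of points of order $3$.

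\begin{Lemma}
\label{lem:W}
\begin{enumerate}
\item A non-zero element of $W^\pm$ vanishes on at most one pair
$\pm T$.
\item The space $W^\pm$ is its own orthogonal complement for the
bilinear form $\ell(\eta_1\eta_2)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{lem:span} with $E' = E$ and $\phi$ any automorphism
of the group $E[3]$ of sign $\pm$. It shows that the elements of
$W^\pm$ are the functions $k(x_{\phi T})\,y_T/y_{\phi T}$, with $k$ a
polynomial of degree at most $1$. This gives (i). The pairing of two
such functions is
\[ \sum_{\pm T} \frac{k_1(x_{\phi T})\,k_2(x_{\phi T})}{4y_{\phi T}^2}
   = \ell\big(k_1(\theta)k_2(\theta)\big) = 0. \]
This gives (ii), since the form is non-degenerate by \eqref{eq:ell}
and $\dim W^\pm = 2$.
\end{proof}

\begin{Lemma}
\label{lem:smooth}
The scheme $C^\pm$ has equations
$\ell(w_1\rho\xi^3) = \ell(w_2\rho\xi^3) = 0$. It is a smooth
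geometrically irreducible curve of genus $10$.
\end{Lemma}

\begin{proof}
The equations come from Lemma~\ref{lem:W}(ii). Suppose that their
gradients are linearly dependent at $\xi \in C^\pm$. Then
$w\rho\xi^2 = 0$ for some non-zero $w \in W^\pm$. By
Lemma~\ref{lem:W}(i), $\xi$ vanishes on three of the four pairs. So
does the non-zero element $\rho\xi^3$ of $W^\pm$, a contradiction.
Thus $C^\pm$ is a smooth complete intersection of two cubics in
$\PP^3$. Such a curve is geometrically connected, with
$2g - 2 = 9(3+3-4)$.
\end{proof}

\section{Points of order $9$}
\label{sec:9}

For $P$ of order $9$ we define $u(P) = g_{-3P}(P)$.

\begin{Lemma}
\label{lem:u}
The function $u$ is Galois equivariant. If $T = 3P$ and $S \in E[3]$
then
\[ u(P)^3 = 2y_T, \qquad u(P+S) = e_3(S,T)\,u(P), \qquad
   u(-P) = -u(P). \]
\end{Lemma}

\begin{proof}
Equivariance follows from the uniqueness in \eqref{eq:g}. We have
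$u(P)^3 = h_{-T}(T) = 2y_T$, and the second formula is
\eqref{eq:weil1}. Finally $h_T \circ [-1] = -h_{-T}$ and
$\tau \circ [-1] = -\tau$. So $g_T \circ [-1] = -g_{-T}$, again by
uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
Let $\phi : E[9] \to E'[9]$ be a $9$-congruence of sign $\pm$. Its
restriction to $E[3]$ has the same sign, since
$e_3(3P,3Q) = e_9(P,Q)^3$. For $T \in E$ of order $3$, choose $P$ with
$3P = T$ and put
\[ \xi(T) = u(P)^{\pm 1}/u(\phi P). \]
Replacing $P$ by $P + S$, with $S \in E[3]$, multiplies both numerator
and denominator by $e_3(S,T)^{\pm 1}$. So $\xi$ is well defined. By
Lemma~\ref{lem:u} it is even, equivariant and nowhere zero, that is,
$\xi \in L^\times$. Moreover
\begin{equation}
\label{eq:cube}
(\rho\xi^3)(T) = c\; y_T/y_{\phi T},
\end{equation}
with $c = 1$ in the direct case and $c = 1/4$ in the reverse case. By
Lemma~\ref{lem:span}, $\xi$ is a point of $C^\pm$. Rescaling the
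Weierstrass equation of $E'$ only multiplies $\xi$ by a scalar.

The construction works over any extension of $K$. Applied to the
universal pair over the function field of $X_E^\pm(9)$, it gives a
morphism $\Phi : X_E^\pm(9) \to C^\pm$ defined over $K$. The
conditions \eqref{eq:g} are preserved by specialisation, so
$\Phi(E',\phi) = \xi$ at every point of $Y_E^\pm(9)$.

Write $E'$ as $y^2 = x^3 + a'x + b'$. By \eqref{eq:cube}, the point
$\Phi(E',\phi)$ determines the $y_{\phi T}$ up to a common factor.
Summing over the roots of the $3$-division polynomial of $E'$ gives
$\sum_{\pm T} y_{\phi T}^2 = -8b'$. So this point determines whether
or not $j(E') = 1728$. Every $j$-invariant occurs over $\Kbar$, and
hence $\Phi$ is not constant. Both curves have genus $10$, so the
Riemann--Hurwitz formula gives $18 \ge 18 \deg \Phi$. Therefore $\Phi$
is an isomorphism.
\end{proof}

\section{Formulae in co-ordinates}
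\label{sec:coords}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:cubes},
Lemma~\ref{lem:smooth} and the next lemma. The proof is just the
expansion of a cube in $L$, which we record so that it can be checked.

\begin{Lemma}
\label{lem:coords}
Let $\alpha = \frac32(\theta^2 + a)$, $\beta = \theta\alpha + 6b$ and
$\kappa = p/(2f)$. Then
\[ \xi = \begin{cases}
 x + 3y\theta + z\alpha + t\beta & \text{for the sign } +, \\
 t\theta - 3(y+z) + \kappa\,(x + \tfrac13 at + z\theta)
   & \text{for the sign } -
\end{cases} \]
defines linear co-ordinates $x,y,z,t$ on $L$, and
$\ell(w_i\rho\xi^3) = 9F_i^\pm(x,y,z,t)$ for $i = 1,2$.
\end{Lemma}

\begin{proof}
{\em The direct case.} Clearly $1,\theta,\alpha,\beta$ is a basis. Its
multiplication table is
\begin{align*}
\theta^2 &= \tfrac23\alpha - a, & \alpha^2 &= 3a^2 - 9b\theta, \\
\theta\alpha &= \beta - 6b, & \alpha\beta &= 9ab + 3a^2\theta, \\
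\theta\beta &= 2a^2 - a\alpha, &
\beta^2 &= -3a^3 + 9ab\theta + 2a^2\alpha + 6b\beta.
\end{align*}
So $\xi^2 = d_0 + d_1\theta + d_2\alpha + d_3\beta$, where
\begin{align*}
d_0 &= x^2 - 9ay^2 - 36byz + 12a^2yt + 3a^2z^2 + 18abzt - 3a^3t^2, \\
d_1 &= 6xy - 9bz^2 + 6a^2zt + 9abt^2, \\
d_2 &= 2xz + 6y^2 - 6ayt + 2a^2t^2, \\
d_3 &= 2xt + 6yz + 6bt^2.
\end{align*}
The coefficients of $\beta$ and $\alpha$ in $\xi^3$ are therefore
\begin{align*}
\tfrac23\ell(\xi^3) &= td_0 + zd_1 + 3yd_2 + (x + 6bt)d_3 = 3F_1^+, \\
\tfrac23\ell(\theta\xi^3)
  &= zd_0 + (2y - at)d_1 + xd_2 + (2a^2t - 3ay)d_3 = 3F_2^+.
\end{align*}

{\em The reverse case.} Suppose $k_1(\theta) + \kappa k_2(\theta) = 0$
with $\deg k_i \le 1$. By \eqref{eq:psi} there is a constant $c$ with
$2fk_1 + f'k_2 = c\,(12Xf - (f')^2)$ in $K[X]$. As $f$ and $f'$ are
coprime, $f$ divides $k_2 + cf'$. Comparing degrees gives $c = 0$ and
$k_2 = 0$, and then $k_1 = 0$. So $1,\theta,\kappa,\kappa\theta$ is a
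basis.

The relation $\psi(\theta) = 0$ gives
\begin{align*}
\ell(\theta^j) &= 0,\ 0,\ 0,\ 1,\ 0,\ -2a,\ -4b,\ \tfrac{13}{3}a^2
  && (j = 0,\dots,7), \\
\ell(f\theta^j) &= 1,\ 0,\ -a,\ -3b,\ \tfrac73 a^2,\ 10ab,\ 12b^2 - 5a^3
  && (j = 0,\dots,6).
\end{align*}
Using $p^2 = 12\theta f$ to remove the denominators, we obtain the
following table.
\[ \begin{array}{l|cccc}
\eta & \ell(\eta) & \ell(\eta\theta) & \ell(\eta\theta^2)
  & \ell(\eta\theta^3) \\ \hline
fp & -2a & -9b & 6a^2 & 27ab \\
fp\kappa = 6\theta f & 0 & -6a & -18b & 14a^2 \\
fp\kappa^2 = 3\theta p & 9 & 0 & -15a & -36b \\
fp\kappa^3 = 18\theta^2 & 0 & 18 & 0 & -36a \\ \hline
fq & -3b & 2a^2 & 9ab & 18b^2 - \frac{10}{3}a^3 \\
fq\kappa = 3(\theta^2 + a)f & 0 & -9b & 4a^2 & 21ab \\
fq\kappa^2 = 3\theta q & 0 & -3a & -18b & 9a^2 \\
fq\kappa^3 = 9\theta(\theta^2 + a) & 9 & 0 & -9a & -36b
\end{array} \]
Write $\xi = (t\theta - 3y_1) + \kappa(x_1 + z\theta)$. Expanding
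$\xi^3$ and reading off from the table gives
\begin{align*}
-\tfrac19\ell(fp\xi^3)
 &= x_1^2(9y_1 - 6z) - ax_1t(12y_1 - 10z) + 6bx_1t^2 \\
 &\quad - a(6y_1^3 - 18y_1^2z + 15y_1z^2 - 4z^3) + 3bt(3y_1 - 2z)^2 \\
 &\quad + a^2t^2(6y_1 - \tfrac{14}{3}z) - 3abt^3, \\
\tfrac19\ell(fq\xi^3)
 &= x_1^3 - ax_1^2t + \tfrac43 a^2x_1t^2 + 3ax_1z(2y_1 - z)
    + 6bx_1t(3y_1 - 2z) \\
 &\quad + b(9y_1^3 - 27y_1^2z + 18y_1z^2 - 4z^3)
    + a^2t(6y_1^2 - 8y_1z + 3z^2) \\
 &\quad - abt^2(9y_1 - 7z) + (2b^2 - \tfrac{10}{27}a^3)t^3.
\end{align*}
With $x_1 = x + \frac13 at$ and $y_1 = y + z$ these are $F_1^-$ and
$F_2^-$.
\end{proof}

This completes the proof of the main theorem.

\section{The forgetful map}
\label{sec:forget}

It remains to prove Theorems~\ref{thm:three} and~\ref{thm:forget}. Let
$\phi : E[3] \to E'[3]$ be a $3$-congruence of sign $\pm$. By
Lemma~\ref{lem:span} there is a unique $(r:s) \in \PP^1(K)$ such that
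$T \mapsto y_T/y_{\phi T}$ is a multiple of $3rw_1 - sw_2$. We recover
$E'$ from $(r:s)$ using the covariants of a binary quartic. For
related derivations of these families see \cite[Section 1]{Fn} and
\cite[Section 2]{CCR}.

\begin{Lemma}
\label{lem:family}
The curve $E'$ is isomorphic over $K$ to $E^\pm_{r,s}$.
\end{Lemma}

\begin{proof}
For a binary quartic $G$ let
\[ \cA(G) = \tfrac1{48}(G_{XX}G_{ZZ} - G_{XZ}^2), \qquad
   \cB(G) = \tfrac1{24}\big(G_X\,\cA(G)_Z - G_Z\,\cA(G)_X\big). \]
Then $\cA(\Psi) = A$ and $\cB(\Psi) = B$. Put $G^+ = \Psi$ and
$G^- = -2A/D$. Let $v^\pm(T)$ be the column vector with entries
$v_1 = w_2(T)/(2y_T)$ and $v_2 = w_1(T)/(2y_T)$. We claim that
\begin{equation}
\label{eq:grad}
(G^\pm_X, G^\pm_Z) = 4(v_2,-v_1) \quad \text{at } v^\pm(T).
\end{equation}

To see this, write $x,y,m$ for $x_T,y_T,m_T$, so that
$v^+(T) = (x,1)/y$ and $v^-(T) = (3y - mx,-m)$. By \eqref{eq:psi} we
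have $m^2 = 3x$. Hence $f(X + x) = X^3 + (mX + y)^2$ and
$D = y^3(27y - 4m^3)$. In the variables $U = X - xZ$ and
$V = mU + 3yZ$, the Taylor expansion of $\psi$ at $x$ gives the first
of the formulae
\[ 27\Psi = Dy^{-4}U^4 + 4y^{-1}UV^3, \qquad
   27A = 2Dy^{-3}U^3V - V^4, \]
and the second follows by applying $\cA$. We have $(U,V) = (0,3)$ at
$v^+(T)$ and $(U,V) = (3y,0)$ at $v^-(T)$, so differentiating gives
\eqref{eq:grad}. Applying $\cA$ once more gives $\cA(A) = -D\Psi/4$,
whence $\cA(G^-) = -\Psi/D$ and $\cB(G^-) = -2B/D^2$. So for either
sign the coefficients of $E^\pm_{r,s}$ are the values of $\cA(G^\pm)$
and $\cB(G^\pm)$ at $(3r,s)$.

By Lemma~\ref{lem:span} there is a matrix $N \in \GL_2(K)$ with
$v^\pm(T) = Nv^+(\phi T)$ for all $T$. Since
$\det N/y_{\phi T} = N_{11}v_2 - N_{21}v_1$, we may scale $(r,s)$ so
that $(3r,s)$ is the first column of $N$. By the chain rule,
$G = (\det N)^{-1}\,G^\pm \circ N$ satisfies \eqref{eq:grad} at the
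vectors $v^+(\phi T)$. So does the quartic $\Psi_{E'}$ attached to
$E'$. The partial derivatives of $G - \Psi_{E'}$ are then binary
cubics with four distinct roots, and so $G = \Psi_{E'}$. It follows
that
\[ \cA(\Psi_{E'}) = \cA(G^\pm) \circ N, \qquad
   \cB(\Psi_{E'}) = \cB(G^\pm) \circ N. \]
At $(1,0)$ the left sides are the coefficients of $E'$, and the right
sides are those of $E^\pm_{r,s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The rule $(E',\phi) \mapsto (r:s)$ defines a morphism
$X_E^\pm(3) \to \PP^1 = \PP(W^\pm)$ over $K$. By \eqref{eq:cube}, its
composite with the forgetful map is
\begin{equation}
\label{eq:forget}
C^\pm \to \PP(W^\pm); \quad \xi \mapsto \rho\xi^3.
\end{equation}
This has degree $3^4/3 = 27$, which is also the degree of the
forgetful map. So $(r:s)$ is a co-ordinate on $X_E^\pm(3)$.
Lemma~\ref{lem:family}, applied over each extension of $K$, identifies
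the family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forget}]
The point $P$ corresponds to a unit $\xi \in \Lbar$, and $Q$ to
$\xi\eta$ for some non-constant $\eta \in \Lbar$. By \eqref{eq:forget}
the image of $P$ is given by $w := \rho\xi^3 = 3rw_1 - sw_2$. By
Lemma~\ref{lem:coords},
\[ 9F_i^\pm(P + \lambda Q) = \ell\big(w_iw(1 + \lambda\eta)^3\big). \]
The terms in $\lambda$ vanish, so $w\eta \in W^\pm$ by
Lemma~\ref{lem:W}(ii). The terms in $\lambda^2$ give
$3\gamma_i = \ell(w_iw\eta^2)$, and therefore
\[ 3(3r\gamma_1 - s\gamma_2) = \ell\big((w\eta)^2\big) = 0. \]
It remains to exclude $\gamma_1 = \gamma_2 = 0$. In that case
$w\eta^2 \in W^\pm = \langle w,w\eta \rangle$, so $\eta$ takes at most
two values. Then some non-zero $w(\eta - c) \in W^\pm$ vanishes on two
pairs $\pm T$, contrary to Lemma~\ref{lem:W}(i).
\end{proof}

\section{Examples}

In \cite[Theorems 1.4 and 1.5]{F9} the equations are used to describe
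the modular diagonal quotient surfaces of level $9$, and to produce
infinitely many non-isogenous $9$-congruent pairs over $\Q$. We have
nothing to add to those deductions. We only illustrate
Theorem~\ref{thm:cubes} with one member of each of the two families in
\cite[Section 6.2]{F9}, the second taken up to quadratic twist.

\begin{Example}
Let $a = 39/2$ and $b = 47$. The point $(45/2:1:1:0)$ on $X_E^+(9)$ is
$\xi = 45/2 + 3\theta + \alpha$, and $\xi^3 = 3645(47 - 6\theta)$. So
$(r:s) = (47:18)$, in agreement with \cite{F9}.
\end{Example}

\begin{Example}
Let $a = 0$ and $b = 6$. The point $(6:-1:3:0)$ on $X_E^-(9)$ is
$\xi = -6 + \kappa(6 + 3\theta)$, and $f\xi^3 = -36q$. So
$(r:s) = (0:1)$, and $y^2 = x^3 + 6$ is reverse $9$-congruent to
$E^-_{0,1}$, which is isomorphic to $y^2 = x^3 + 486$.
\end{Example}

\end{document}
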